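\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\textsc{Remote-Steiner}\xspace}
\newcommand{\RC}{\textsc{Remote-Cycle}\xspace}
\newcommand{\RT}{\textsc{Remote-Tree}\xspace}
\newcommand{\Rob}{\textsc{Robust-Steiner}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
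\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Constant Factors for Max-Min and Robust Steiner Trees\\ under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose, subject to a matroid constraint, a set of points that is as expensive as possible to connect. The input is a metric space and a matroid on its points, and one seeks a basis whose minimum Steiner tree, traveling salesman tour, or spanning tree is longest. Constant factors have been known since the 1990s when only the number of points is prescribed. For matroids, including the partition matroids that model fairness, the best factor we know of is the $O(\log n)$ of Gupta, Nagarajan and Ravi.

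We remove the logarithm. More precisely, for every matroid and every fixed $\eps>0$, a deterministic polynomial-time algorithm achieves factor $3+\eps$ for Steiner trees and tours, and $4+\eps$ for spanning trees. Up to $\eps$, these are the best factors known without the matroid. Second, we give the first constant factor for the two-stage robust Steiner tree problem with a matroid of scenarios, namely $3.85$ in the rooted case. Both results come from one construction: a basis whose nearest-neighbor distances pay for attaching any other basis to it. Finally, a randomized version of this principle gives an $O(p)$ approximation for max-min Steiner forest under $p$ matroid constraints, improving on $O(p\log n)$.
\end{abstract}

\section{Introduction}

Among all admissible sets of terminals, which one is the hardest to connect? This question has been studied in two areas. In data summarization, a set that is hard to connect is spread out, and the question is a form of \emph{Diversity Maximization} \cite{HIKT,CH}. In robust optimization, it asks for the worst demand that a network may have to serve, and it is called a \emph{max-min} problem \cite{FJMM,GNRthr,GNRmat}.

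The admissible sets are often described by more than their size. In \emph{fair} diversity maximization the points come in groups $P_1,\ldots,P_m$, and a solution must contain exactly $k_i$ points of $P_i$ \cite{AMT,MT}. In network design one may know that at most $k_i$ customers will appear in region $i$. Both are partition matroids. In this paper we allow an arbitrary matroid.

\paragraph{Diversity Measures.}
We consider three ways to measure the cost of connecting a set $S$: (1) the length $\ST(S)$ of a minimum Steiner tree; (2) the length $\TSP(S)$ of a shortest tour; and (3) the length $\MST(S)$ of a minimum spanning tree. The corresponding maximization problems are \RS (also known as max-min Steiner tree), \RC, and \RT. Our analysis uses a fourth measure, the sum-of-nearest-neighbor distances $\NN(S)=\sum_{s\in S}\dist(s,S\setminus\{s\})$.

\paragraph{Robust Network Design.}
In the two-stage robust Steiner tree problem, \Rob for short, some edges are bought before the terminals are known. An adversary then reveals an admissible terminal set, and the edges still needed are bought at an inflated price. The goal is to minimize the total cost in the worst case \cite{DGRS,KKMS}. Evaluating even the strategy that buys nothing in advance is a max-min Steiner tree problem.

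\subsection{Prior Work}
Table~\ref{table:results} compares the earlier bounds with ours.

\paragraph{Cardinality Constraints.}
Halld\'orsson, Iwano, Katoh and Tokuyama~\cite{HIKT} showed that the farthest-point greedy algorithm has factor $3$ for \RS and \RC, and factor $4$ for \RT. They also showed that factors below $2$ for the last two problems are NP-hard to achieve. For \Rob where any $k$ terminals may appear, Khandekar \emph{et al.}~\cite{KKMS} gave a constant factor. Gupta, Nagarajan and Ravi~\cite{GNRthr} improved it and also treated Steiner forests.

\paragraph{Matroid Constraints.}
The closest earlier work is a second paper of Gupta, Nagarajan and Ravi~\cite{GNRmat}. It turns deterministic online algorithms into max-min and robust algorithms under matroid, $p$-system and knapsack constraints. For one matroid it gives $O(\log n)$ for the Steiner tree and Steiner forest problems, and for $p$ matroids it gives $O(p\log n)$. The bound carries over to \RC and \RT, as the three measures agree up to a factor of $2$. This route cannot give a constant, because online Steiner tree has an $\Omega(\log n)$ lower bound \cite{IW}. To our knowledge, no constant factor was known for these problems, even for partition matroids.

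\paragraph{Fair Diversity Maximization.}
Under matroid constraints, constant factors are known for the sum of pairwise distances \cite{AMT} and for $\NN$ \cite{BGMS}. Ceccarello, Pietracaprina and Pucci~\cite{CPP} build core-sets for several measures, including trees and cycles, and handle these two by exhaustive search on the core-set. The fair version of the minimum pairwise distance has recently been approached by local search and by LP rounding \cite{MNS,AABMZ,MTW}. That objective is governed by one distance scale, whereas every scale can contribute to the length of a tree.

Our starting point is the core-set of Mahabadi and Trajanovski~\cite{MT} for the fair sum of pairwise distances. They choose greedy \emph{seeds} in each group and move an optimal solution to them. Either the movement is small, or the seeds are so far apart that they form a good solution themselves. In other words, the spacing of the seeds pays for the movement. For a single group, accounting of this kind goes back to \cite{HIKT}; see also \cite{MN}. We show that seeds with this property can be found for any matroid, at all scales at once.

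\begin{table}[htbp]
\caption{Approximation factors in polynomial time. The factor $3.85$ is for the rooted problem; without a root we obtain $7.7$.}\label{table:results}
\centering
\begin{tabular}{l|cccc}
\toprule
& \RS & \RC & \RT & \Rob\\
\midrule
Cardinality & $3$~\cite{HIKT} & $3$~\cite{HIKT} & $4$~\cite{HIKT} & $O(1)$~\cite{KKMS,GNRthr}\\
Matroid, from \cite{GNRmat} & $O(\log n)$ & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\
Matroid, \textbf{this paper} & $\mathbf{3+\eps}$ & $\mathbf{3+\eps}$ & $\mathbf{4+\eps}$ & $\mathbf{3.85}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results}
We prove the following.
\begin{itemize}
\item For any matroid, we compute a basis $S$ to which every independent set can be attached at total cost essentially $\NN(S)$ (see Theorem~\ref{thm:seed}).

\item This one basis is simultaneously a $(3+\eps)$-approximation for \RS and \RC, and a $(4+\eps)$-approximation for \RT (see Theorem~\ref{thm:remote}). In particular, these factors hold under exact fairness constraints with any number of groups. The algorithm is deterministic and uses only distances and an independence oracle. Its running time is polynomial for fixed $\eps$, with an exponent that depends on $\eps$.

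\item We give a deterministic $3.85$-approximation for \Rob under any matroid and any inflation factor (see Theorem~\ref{thm:robust}).

\item Finally, in Appendix~\ref{sec:forest} we give a randomized $(12p+9)$-approximation for max-min Steiner forest under the intersection of $p$ matroids (see Theorem~\ref{thm:forest}).
\end{itemize}

\subsection{Preliminaries}
We are given a set $P$ of $n$ points, each located in a finite metric space $(\mathcal X,\dist)$. Distinct points of $P$ may share a location. Steiner trees may use any location of $\mathcal X$. We write $\dist(v,S)=\min_{s\in S}\dist(v,s)$, $\diam(S)$ for the largest distance in $S$, and $\len(F)$ for the total length of an edge set $F$.

We are also given a matroid $\M$ on $P$ through an independence oracle, and we write $k$ for its rank. Loops belong to no solution, so we delete them from $P$ (their locations stay in $\mathcal X$). For $A\subseteq P$, $\spn(A)$ is the set of points whose addition to $A$ does not increase its rank. An independent subset of $\spn(A)$ has at most $|A|$ points.

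\subsubsection{Optimization problems}
\begin{definition}[Remote problems]
Assume $k\geq2$. In \RS, \RC and \RT, the goal is to find a basis $S$ of $\M$ that maximizes $\ST(S)$, $\TSP(S)$ and $\MST(S)$, respectively.
\end{definition}

\begin{definition}[\Rob]\label{def:robust}
The input is a connected graph with nonnegative edge lengths, a root vertex $\rho$, a matroid $\M$ on a set $P$ of vertices, and an inflation factor $\sigma\geq1$. A strategy consists of an edge set $E_0$ and, for every independent set $I$, an edge set $E_I$ such that $E_0\cup E_I$ connects $I$ to $\rho$. Its cost is
\[
\len(E_0)+\sigma\cdot\max_I\len(E_I).
\]
An algorithm outputs $E_0$ and a polynomial-time rule for computing $E_I$ from $I$.
\end{definition}

\begin{observation}\label{obs:basic}
Every set $S$ of $k\geq2$ points satisfies
\[
\NN(S)\leq\TSP(S)\leq2\,\ST(S)\leq2\,\MST(S),\qquad
\NN(S)\leq\tfrac{k}{k-1}\MST(S),\qquad
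\diam(S)\leq\tfrac12\TSP(S).
\]
\end{observation}
\begin{proof}
In an oriented tour, the edge leaving $s$ has length at least $\dist(s,S\setminus\{s\})$. Doubling and shortcutting a Steiner tree gives a tour, and a spanning tree is a Steiner tree. For the second bound, root a minimum spanning tree at an endpoint of its shortest edge. Charge every other point to its parent edge, and charge the root to the shortest edge, whose length is at most $\MST(S)/(k-1)$. For the third bound, a tour contains two edge-disjoint paths between any two points.
\end{proof}

\subsubsection{Seeding task}
Our main algorithm computes the following object.
\begin{definition}[Seed]\label{def:seed}
An \emph{$\eps$-seed} is a triple $(S,X,F)$, where $S$ is a basis, $X\subseteq P\setminus S$ is a set of \emph{auxiliary} points, and $F$ is a set of edges on $S\cup X$ that contains a path from each point of $X$ to $S$, such that
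\begin{enumerate}
\item[(S1)] $\len(F)\leq\eps\cdot\NN(S)$, and
\item[(S2)] $\sum_{o\in O}\dist(o,S\cup X)\leq(1+\eps)\cdot\NN(S)+\eps\cdot\diam(S)$ for every independent set $O$.
\end{enumerate}
\end{definition}

\subsubsection{The GMM algorithm}
The GMM algorithm \cite{Gon,RRT} repeatedly picks the point farthest from those already picked. Suppose it picks a set $S$ of $k$ points, and let $r=\max_{v\in P}\dist(v,S)$. The points of $S$ are at least $r$ apart, so any $k$ points have total distance at most $kr\leq\NN(S)$ to $S$. Hence GMM computes a seed for a cardinality constraint, with $X=\emptyset$.

For a partition matroid, picking the farthest \emph{feasible} point can lose a logarithmic factor. Take the segment $[0,1]$, and let each endpoint form its own group. For $\ell=1,\ldots,h$ and each odd multiple $x\in(0,1)$ of $2^{-\ell}$, form a group containing $x$ and a new leaf, attached to $0$ by an edge of length $2^{-\ell-1}$. One point is required from each group, so $k=2^h+1$. Started at $0$, the greedy algorithm always picks the point on the segment, and its Steiner tree has length $1$. Picking the leaves gives $1+h/4$.

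\subsection{Overview of the Algorithms}
\noindent\textbf{Seeds under a matroid constraint.}
Call a point of a basis $S$ \emph{isolated at scale $t$} if all other points of $S$ are farther than $t$ from it. Suppose that, at every scale $t$, the isolated points span all points of $P$ that are farther than $t$ from $S$. Then an independent set has at most as many such far points as $S$ has isolated ones. Integrating over $t$ gives (S2) with $\eps=0$ and $X=\emptyset$.

If this condition fails at scale $t$, we can exchange a non-isolated point of $S$ for a far point. The number of isolated points rises at scale $t$ and does not fall at any smaller scale, so the process terminates. However, one exchange may destroy all isolated points at larger scales. With a logarithmic number of scales, the resulting lexicographic bound on the running time is only quasi-polynomial.

We therefore exchange points in batches, and only when the batch is a constant fraction of the isolated points at its scale. The possible damage at each larger scale is then within a constant factor of the gain, and a potential with geometric weights gives polynomial time. Smaller batches are kept as auxiliary points. We build them from the largest scale downwards, which makes them cheap to connect to $S$. Lexicographic progress and lazy batch updates are familiar from work on hypergraph matchings \cite{Hax,Ann}, although we use no alternating trees.

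\paragraph{Approximating the remote problems.}
We connect an optimal solution by attaching it to a tree or tour of the seed. The attachment costs about $\NN(S)$, which each of the three measures of $S$ can pay for.

\paragraph{Approximating \Rob.}
An edge is worth buying early if about $\sigma$ scenarios would use it. We compute a seed for the direct sum of $\lceil\sigma\rceil$ copies of $\M$ and connect it in the first stage. This seed is a union of $\lceil\sigma\rceil$ scenarios, so its Steiner tree is comparable to the robust optimum. Taking $\lceil\sigma\rceil$ copies of the revealed scenario in (S2) then cancels the inflation. This is a deterministic, worst-case counterpart of boosted sampling \cite{GPRS}, which builds the first stage from $\sigma$ random scenarios.

\section{Seeds under a Matroid Constraint}\label{sec:seed}
In this section we show how to compute an $\eps$-seed for any matroid of rank $k\geq2$.

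\subsection{Algorithm Description}
Let $\eps\in(0,1]$ and $\Delta=\diam(P)$. If $\Delta=0$, any basis with $X=F=\emptyset$ is a seed, so assume $\Delta>0$. Set
\[
\eta=\eps/4,\qquad\delta=\eta^2,\qquad t_i=\frac{\eta\Delta}{k}(1+\eta)^i\quad(i\geq0),
\]
and let $L$ be the smallest index with $t_L\geq\Delta$. For a basis $S$, define
\[
\Iso_i(S)=\{s\in S:\dist(s,S\setminus\{s\})>t_i\}.
\]
These sets are nested: $\Iso_0(S)\supseteq\Iso_1(S)\supseteq\cdots\supseteq\Iso_L(S)=\emptyset$.

The procedure is given in Algorithm~\ref{alg:seed}. It scans the scales from the largest to the smallest. At scale $i$ it collects a batch $X_i$, and the set $Y$ holds all batches of the current scan. A large batch is exchanged into $S$, after which a new scan begins.

\begin{algorithm}[htbp]
\caption{Seed Construction Algorithm}\label{alg:seed}
\textbf{Input} a point set $P$, a matroid $\M$ on $P$, and $\eps\in(0,1]$\\
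\textbf{Output} an $\eps$-seed $(S,X,F)$
\begin{algorithmic}[1]
\STATE $S\leftarrow$ an arbitrary basis
\STATE $Y\leftarrow\emptyset$ \label{line:scan}
\FOR{$i=L-1$ \textbf{down to} $0$}
  \STATE $X_i\leftarrow\emptyset$
  \WHILE{some $v\in P$ has $\dist(v,S\cup Y)>t_i$ and $v\notin\spn(\Iso_i(S)\cup Y)$}\label{line:while}
    \STATE add $v$ to $X_i$ and to $Y$
  \ENDWHILE
  \IF{$|X_i|>\delta\cdot|\Iso_i(S)|$}\label{line:test}
    \STATE extend $\Iso_i(S)\cup X_i$ to a basis $S'$ using points of $S$ \label{line:swap}
    \STATE $S\leftarrow S'$ and \textbf{go to} Line~\ref{line:scan}
  \ENDIF
\ENDFOR
\STATE $F\leftarrow$ for each $i$ and each $x\in X_i$, an edge from $x$ to a nearest point of $S\cup\bigcup_{j>i}X_j$
\STATE \textbf{return} $(S,Y,F)$
\end{algorithmic}
\end{algorithm}

Line~\ref{line:swap} is well defined. The set $\Iso_i(S)\subseteq S$ is independent, and each point of $X_i$ lies outside the span of $\Iso_i(S)$ and the earlier points of $X_i$. So $\Iso_i(S)\cup X_i$ is independent, and it can be extended from the basis $S$.

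\subsection{Algorithm Analysis}
We first bound the number of exchanges.

\begin{lemma}\label{lem:time}
Line~\ref{line:swap} is executed at most $3k(3/\delta)^L$ times.
\end{lemma}
\begin{proof}
Let $\gamma=\delta/3$, and consider the potential
\[
\Psi(S)=\sum_{j=0}^{L-1}\gamma^j\,|\Iso_j(S)|.
\]
Since $\gamma\leq1/3$, we have $0\leq\Psi(S)\leq3k/2$.

Consider an exchange at scale $i$. By Line~\ref{line:while}, the points of $X_i$ are farther than $t_i$ from $S$ and from one another. In particular, $X_i\cap S=\emptyset$. So $S'=(S\setminus D)\cup X_i$ for some $D\subseteq S\setminus\Iso_i(S)$ with $|D|=|X_i|$. We treat the scales in two cases.

\paragraph{Case 1: $j\leq i$.}
Every point of $X_i$ is farther than $t_i\geq t_j$ from all other points of $S'$. Hence it belongs to $\Iso_j(S')$, and it does not end the isolation of any point at scale $j$. Therefore
\[
\Iso_j(S')\supseteq(\Iso_j(S)\setminus D)\cup X_i .
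\]
As $|D|=|X_i|$, this gives $|\Iso_j(S')|\geq|\Iso_j(S)|$. For $j=i$, the set $D$ is disjoint from $\Iso_i(S)$, so $|\Iso_i(S')|\geq|\Iso_i(S)|+|X_i|$.

\paragraph{Case 2: $j>i$.}
The count at scale $j$ drops by at most $|\Iso_j(S)|\leq|\Iso_i(S)|<|X_i|/\delta$, where the last inequality is the test of Line~\ref{line:test}.

\medskip
We have $\sum_{j>i}\gamma^j\leq\frac32\gamma^{i+1}=\frac\delta2\gamma^i$. Also, the test implies $|X_i|\geq1$. Combining the two cases,
\[
\Psi(S')-\Psi(S)\geq\gamma^i|X_i|-\frac\delta2\gamma^i\cdot\frac{|X_i|}{\delta}=\frac{\gamma^i|X_i|}{2}\geq\frac{\gamma^L}{2}.
\]
So there are at most $3k\gamma^{-L}$ exchanges.
\end{proof}

\begin{theorem}\label{thm:seed}
Algorithm~\ref{alg:seed} returns an $\eps$-seed in time $(k/\eps)^{O(\eps^{-1}\log(2/\eps))}\cdot\mathrm{poly}(n)$.
\end{theorem}
\begin{proof}
We have $L=O(\eps^{-1}\log(k/\eps))$ and $3/\delta=48/\eps^2$. One scan adds at most $n$ points to $Y$ and takes $\mathrm{poly}(n,L)$ distance and oracle queries. The running time thus follows from Lemma~\ref{lem:time}.

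Now consider the last scan, in which $S$ does not change. Write $\Iso_i=\Iso_i(S)$ and $Y_i=X_i\cup\cdots\cup X_{L-1}$, with $Y_L=\emptyset$. The returned set of auxiliary points is $X=Y_0$. Since no exchange took place,
\begin{equation}\label{eq:small}
|X_i|\leq\delta\,|\Iso_i|\qquad\text{for }0\leq i<L.
\end{equation}
Moreover, for every $0\leq i\leq L$ and every $v\in P$,
\begin{equation}\label{eq:cover}
\dist(v,S\cup Y_i)\leq t_i\qquad\text{or}\qquad v\in\spn(\Iso_i\cup Y_i).
\end{equation}
For $i<L$ this is the exit condition of Line~\ref{line:while}. For $i=L$ it holds because $t_L\geq\Delta$.

\begin{claim}\label{clm:iso}
$\sum_{i<L}(t_{i+1}-t_i)\,|\Iso_i|\leq(1+\eta)\,\NN(S)$.
\end{claim}
\begin{proof}
Let $s\in S$, and let $i$ be the largest index with $s\in\Iso_i$, if there is one. The contribution of $s$ to the left side is $t_{i+1}-t_0\leq(1+\eta)t_i<(1+\eta)\,\dist(s,S\setminus\{s\})$. Sum over $s$.
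\end{proof}

\begin{claim}\label{clm:aux}
$\len(F)\leq\sum_{i<L}t_{i+1}|X_i|\leq2\eta\,\NN(S)$.
\end{claim}
\begin{proof}
Let $x\in X_i$. When $x$ was added, it was outside $\spn(\Iso_i\cup Y_{i+1})$, and this set contains $\spn(\Iso_{i+1}\cup Y_{i+1})$. So \eqref{eq:cover} at index $i+1$ gives $\dist(x,S\cup Y_{i+1})\leq t_{i+1}$. This proves the first inequality.

For the second, note that $t_{i+1}=\frac{1+\eta}{\eta}(t_{i+1}-t_i)$. By \eqref{eq:small} and Claim~\ref{clm:iso},
\[
\sum_{i<L}t_{i+1}|X_i|\leq\delta\cdot\frac{1+\eta}{\eta}\cdot(1+\eta)\,\NN(S)=\eta(1+\eta)^2\,\NN(S)\leq2\eta\,\NN(S),
\]
as $\eta\leq1/4$.
\end{proof}

\begin{claim}\label{clm:diam}
$\Delta\leq4\,\diam(S)$.
\end{claim}
\begin{proof}
Let $i\leq L$ be the smallest index with $t_i\geq\diam(S)$. For all $j\geq i$ we have $\Iso_j=\emptyset$, so $Y_i=\emptyset$ by \eqref{eq:small}. The matroid has no loops, and hence $\spn(\emptyset)=\emptyset$. By \eqref{eq:cover}, every point of $P$ is within $t_i$ of $S$, which gives $\Delta\leq\diam(S)+2t_i\leq3t_i$. Since $3t_0<\Delta$, we must have $i\geq1$. By the minimality of $i$, we get $\Delta\leq3(1+\eta)\,\diam(S)\leq4\,\diam(S)$.
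\end{proof}

The edge of $F$ chosen for an auxiliary point leads to $S$ or to a batch of larger index. So $F$ joins every auxiliary point to $S$, and Claim~\ref{clm:aux} gives (S1).

To prove (S2), let $O$ be independent and let $O_i=\{o\in O:\dist(o,S\cup X)>t_i\}$. By \eqref{eq:cover}, $O_i$ is an independent subset of $\spn(\Iso_i\cup Y_i)$, so $|O_i|\leq|\Iso_i|+|Y_i|$. All distances are at most $t_L$, and therefore
\begin{align*}
\sum_{o\in O}\dist(o,S\cup X)
&\leq kt_0+\sum_{i<L}(t_{i+1}-t_i)\,|O_i|\\
&\leq\eta\Delta+\sum_{i<L}(t_{i+1}-t_i)\,|\Iso_i|+\sum_{j<L}|X_j|\sum_{i\leq j}(t_{i+1}-t_i)\\
&\leq4\eta\,\diam(S)+(1+\eta)\,\NN(S)+2\eta\,\NN(S)\qquad\text{by Claims~\ref{clm:iso}--\ref{clm:diam}.}
\end{align*}
With $\eta=\eps/4$, this gives (S2).
\end{proof}

\section{Approximation Algorithm for the Remote Problems}\label{sec:remote}
The algorithm computes a seed $(S,X,F)$ and returns the basis $S$. The auxiliary points appear only in the analysis, so the output satisfies the matroid constraint exactly. No tour or Steiner tree is ever computed.

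\begin{theorem}\label{thm:remote}
For every fixed $\eps>0$, there is a deterministic polynomial-time algorithm that, given a matroid of rank $k\geq2$ on a metric point set, returns a basis $S$ such that every basis $O$ satisfies
\[
\ST(O)\leq(3+\eps)\,\ST(S),\qquad\TSP(O)\leq(3+\eps)\,\TSP(S),\qquad\MST(O)\leq(4+\eps)\,\MST(S).
\]
\end{theorem}
\begin{proof}
We may assume $\eps\leq1$. Let $\eps'=\eps/6$, and compute an $\eps'$-seed $(S,X,F)$ by Theorem~\ref{thm:seed}. Fix a basis $O$. Let $H$ consist of $F$ together with an edge from each $o\in O$ to a nearest point of $S\cup X$. Then $H$ joins every point of $O$ to $S$. By (S1) and (S2),
\begin{equation}\label{eq:H}
\len(H)\leq(1+2\eps')\,\NN(S)+\eps'\,\diam(S).
\end{equation}
We use Observation~\ref{obs:basic} in each of the three cases below.

\paragraph{Case 1: \RS.}
A Steiner tree of $S$ together with $H$ connects $O$. Since $\NN(S)\leq2\,\ST(S)$ and $\diam(S)\leq\ST(S)$,
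\[
\ST(O)\leq\ST(S)+\len(H)\leq(3+5\eps')\,\ST(S).
\]

\paragraph{Case 2: \RC.}
A tour of $S$ together with two copies of $H$ is a connected Eulerian multigraph that contains $O$. Shortcutting it gives
\begin{equation}\label{eq:tour}
\TSP(O)\leq\TSP(S)+2\,\len(H).
\end{equation}
Since $\NN(S)\leq\TSP(S)$ and $2\,\diam(S)\leq\TSP(S)$, the right side is at most $(3+5\eps')\,\TSP(S)$.

\paragraph{Case 3: \RT.}
Deleting the longest edge of a tour of $O$ leaves a spanning tree. So, by \eqref{eq:tour} and \eqref{eq:H},
\begin{align*}
\MST(O)&\leq\tfrac{k-1}{k}\bigl(\TSP(S)+2(1+2\eps')\,\NN(S)+2\eps'\,\diam(S)\bigr)\\
&\leq2\,\MST(S)+2(1+2\eps')\,\MST(S)+2\eps'\,\MST(S)=(4+6\eps')\,\MST(S).\qedhere
\end{align*}
\end{proof}

Both $\ST$ and $\TSP$ are monotone under inclusion. So the first two guarantees also hold against all independent sets, which is the formulation of \cite{GNRmat}.

\section{Approximation Algorithm for \Rob}\label{sec:robust}
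In this section $\mathcal X$ is the shortest-path metric on the vertices of the input graph, and buying a metric edge means buying a corresponding shortest path. We assume that $\M$ has rank at least $1$, as otherwise nothing needs to be bought.

\subsection{Algorithm Description}
We use an $\alpha$-approximation for minimum Steiner tree, where $\alpha\leq2$. Any fixed $\alpha>\ln4$ is achievable in deterministic polynomial time \cite{BGRS,TZ}.

For an integer $q\geq1$, let $\M_q$ be the following matroid on $(P\times[q])\cup\{\rho\}$, where $(v,j)$ is located at $v$. A set is independent if, for each $j\in[q]$, its part in $P\times\{j\}$ is a copy of an independent set of $\M$. The point $\rho$ is unconstrained. Thus every basis of $\M_q$ consists of $\rho$ and copies of $q$ bases of $\M$. The strategy is given in Algorithm~\ref{alg:robust}.

\begin{algorithm}[htbp]
\caption{Approximation Algorithm for \Rob}\label{alg:robust}
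\textbf{Input} a graph, a root $\rho$, a matroid $\M$ on $P$, an inflation factor $\sigma$, and $\eps\in(0,1]$\\
\textbf{Output} first-stage edges $E_0$ and a rule for the second-stage edges $E_I$
\begin{algorithmic}[1]
\IF{$\sigma<9/4$}
  \STATE $E_0\leftarrow\emptyset$, and $E_I\leftarrow$ an $\alpha$-approximate Steiner tree of $I\cup\{\rho\}$
\ELSIF{$\sigma\geq n$}
  \STATE $E_0\leftarrow$ an $\alpha$-approximate Steiner tree of $P\cup\{\rho\}$, and $E_I\leftarrow\emptyset$
\ELSE
  \STATE $(S,X,F)\leftarrow$ an $\eps$-seed of $\M_q$, where $q=\lceil\sigma\rceil$
  \STATE $E_0\leftarrow$ an $\alpha$-approximate Steiner tree of $S$, together with $F$
  \STATE $E_I\leftarrow$ a shortest path from each $o\in I$ to $S\cup X$
\ENDIF
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis}
Fix an optimal strategy $(E_0^*,\{E_I^*\})$. Let $A=\len(E_0^*)$ and $B=\max_I\len(E_I^*)$, so that $\opt=A+\sigma B$.

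\begin{observation}\label{obs:union}
If $I_1,\ldots,I_q$ are independent in $\M$, then $\ST(\{\rho\}\cup I_1\cup\cdots\cup I_q)\leq A+qB$.
\end{observation}
\begin{proof}
The edges of $E_0^*\cup E_{I_1}^*\cup\cdots\cup E_{I_q}^*$ connect all these points to $\rho$.
\end{proof}

\begin{theorem}\label{thm:robust}
For fixed $\eps$, Algorithm~\ref{alg:robust} runs in polynomial time and produces a strategy of cost at most $(2+\frac43\alpha+6\eps)\cdot\opt$. In particular, \Rob has a deterministic polynomial-time $3.85$-approximation under any matroid.
\end{theorem}
\begin{proof}
A seed is computed only when $q\leq n$. Then $\M_q$ has at most $n^2+1$ points and rank at least $2$, so the running time is polynomial by Theorem~\ref{thm:seed}. We bound the cost in each branch.

\paragraph{Case 1: $\sigma<9/4$.}
By Observation~\ref{obs:union}, the cost is at most $\sigma\alpha(A+B)\leq\frac94\alpha\cdot\opt$. Since $\alpha\leq2$, we have $\frac94\alpha\leq2+\frac43\alpha$.

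\paragraph{Case 2: $\sigma\geq n$.}
The set $P$ is a union of $n$ independent singletons. So the cost is at most $\alpha(A+nB)\leq\alpha\cdot\opt$.

\paragraph{Case 3: $9/4\leq\sigma<n$.}
Here $1\leq q/\sigma\leq4/3$. The basis $S$ contains $\rho$, so $E_0$ connects $S\cup X$ to $\rho$ and the strategy is feasible. By Observation~\ref{obs:union},
\begin{equation}\label{eq:stS}
\ST(S)\leq A+qB\leq\frac q\sigma\cdot\opt.
\end{equation}
By (S1), Observation~\ref{obs:basic} and \eqref{eq:stS}, the first stage costs
\[
\len(E_0)\leq(\alpha+2\eps)\,\ST(S)\leq\tfrac43(\alpha+2\eps)\cdot\opt.
\]
Now let $I$ be any independent set of $\M$. The set $I\times[q]$ is independent in $\M_q$, so (S2) gives
\[
q\sum_{o\in I}\dist(o,S\cup X)\leq(1+\eps)\,\NN(S)+\eps\,\diam(S)\leq(2+3\eps)\,\ST(S).
\]
By \eqref{eq:stS}, the second stage therefore costs
\[
\sigma\cdot\len(E_I)\leq\frac\sigma q\,(2+3\eps)\,\ST(S)\leq(2+3\eps)\cdot\opt.
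\]
Adding the two stages gives the stated bound.

\medskip
Finally, $2+\frac43\ln4<3.849$, so suitable constants $\alpha$ and $\eps$ give the factor $3.85$.
\end{proof}

\begin{remark}[No root]
In the unrooted problem, $E_0\cup E_I$ only has to connect the points of $I$ to one another. We may assume $k\geq2$, and we run Algorithm~\ref{alg:robust} with $\rho$ omitted. Case 1 is unchanged. Fix a basis $I_1$. By the augmentation property, every point of $P\setminus I_1$ forms an independent pair with some point of $I_1$. So $I_1$ and $n-k$ such pairs give $\ST(P)\leq A+nB$, and Case 2 is unchanged. Likewise, $q$ bases and at most $q-1$ pairs give $\ST(S)\leq A+2qB$ in Case 3. This doubles the bound in \eqref{eq:stS}, and the factor becomes $7.7$.
\end{remark}

\section{Conclusion}
We have shown that every matroid on a metric space has an efficiently computable basis whose nearest-neighbor distances pay for attaching any other basis. This yields constant factors for max-min Steiner trees, remote cycles, remote trees and two-stage robust Steiner trees under matroid constraints. We do not claim that the constants are optimal: for \RC and \RT, the gap to the lower bound of $2$ is open even for a cardinality constraint. We also do not know whether an $\eps$-seed can be computed in time polynomial in $1/\eps$, or whether the two-stage robust Steiner \emph{forest} problem has a constant factor under a matroid.

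\appendix
\section{Generalization to Steiner Forests and Several Matroids}\label{sec:forest}
Let $J$ be a set of $n$ terminal pairs in a connected graph with nonnegative edge lengths. For $R\subseteq J$, let $\SF(R)$ be the minimum length of an edge set that connects the two ends of each pair in $R$. Given matroids $\M_1,\ldots,\M_p$ on $J$, the \emph{max-min Steiner forest} problem asks for a common independent set $I$ that maximizes $\SF(I)$. Let $\opt$ denote this maximum.

We delete every pair that is a loop of some matroid. Let $D$ be the largest distance between the ends of a remaining pair. Then $D\leq\opt$, and we may assume $D>0$. Let $Q\subseteq[0,1]^J$ be the intersection of the $p$ independence polytopes.

Here the seeds are random sets, and the analogue of (S2) holds on average over a sequence of them. We rely on four published results. The use of strict cost shares with sampling follows \cite{GPRS}, and the use of cross-monotone shares to control independent sampling is in the spirit of \cite{ADSY}.

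\begin{fact}[Strict cost shares \cite{FKLS}]\label{fact:strict}
A polynomial-time algorithm computes, for each $R\subseteq J$, a Steiner forest $\mathcal A(R)$ of length at most $2\,\SF(R)$ with the following property. Let $g_R(j)$ be the distance between the ends of pair $j$ when the edges of $\mathcal A(R)$ are given length zero. Then $\sum_{j\in R}g_{R\setminus\{j\}}(j)\leq3\,\SF(R)$.
\end{fact}

\begin{fact}[Cross-monotone cost shares \cite{KLSZ}]\label{fact:cross}
There are polynomial-time computable shares $\xi(R,j)\geq0$, for $j\in R\subseteq J$, such that $\frac12\SF(R)\leq\sum_{j\in R}\xi(R,j)\leq\SF(R)$, and $\xi(R',j)\geq\xi(R,j)$ whenever $j\in R'\subseteq R$.
\end{fact}

\begin{fact}[Monotone contention resolution \cite{CVZ}]\label{fact:crs}
Let $y$ be in the independence polytope of a matroid, let $b\in(0,1]$, and let $R$ contain each $j$ independently with probability $by_j$. There is a randomized map $\pi$, sending each subset $U$ of the support of $y$ to an independent subset of $U$, with the following properties. The function $\phi_j(U)=\Pr[j\in\pi(U)]$ is non-increasing over the sets $U$ containing $j$. Moreover, if $y_j>0$, then $\E[\phi_j(R)\mid j\in R]\geq(1-e^{-b})/b\geq1-b/2$.
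\end{fact}

\begin{fact}[Online gradient ascent; see \cite{SS}]\label{fact:regret}
For any $g^1,\ldots,g^T\in[0,D]^J$, let $y^\tau$ be the Euclidean projection of $(g^1+\cdots+g^{\tau-1})/(D\sqrt T)$ onto $Q$. Then every $z\in Q$ satisfies $\sum_{\tau\leq T}\langle g^\tau,z-y^\tau\rangle\leq2nD\sqrt T$.
\end{fact}

\begin{algorithm}[htbp]
\caption{Approximation Algorithm for Max-Min Steiner Forest}\label{alg:forest}
\textbf{Input} a graph, terminal pairs $J$, and matroids $\M_1,\ldots,\M_p$ on $J$\\
\textbf{Output} a common independent set
\begin{algorithmic}[1]
\STATE $\eps\leftarrow1/(12p+9)$ and $T\leftarrow(2n/\eps)^2$
\FOR{$\tau=1$ \textbf{to} $T$}
  \STATE compute $y^\tau$ from $g^1,\ldots,g^{\tau-1}$ as in Fact~\ref{fact:regret}
  \STATE sample $R_\tau$ by including each $j$ independently with probability $y_j^\tau/p$, and set $g^\tau\leftarrow g_{R_\tau}$
  \STATE for each $\ell\in[p]$, $I_\tau^\ell\leftarrow$ a maximum-weight $\M_\ell$-independent subset of $R_\tau$ under weights $\xi(R_\tau,\cdot)$
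  \STATE $I_\tau\leftarrow\bigcap_{\ell}I_\tau^\ell$ and $W_\tau\leftarrow\sum_{j\in I_\tau}\xi(R_\tau,j)$
\ENDFOR
\STATE \textbf{return} the set $I_\tau$ with the largest $W_\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:forest}
Algorithm~\ref{alg:forest} runs in polynomial time and returns a common independent set $I$ with $\E[\SF(I)]\geq\opt/(12p+9)$.
\end{theorem}
\begin{proof}
The polytope $Q$ has a polynomial-time separation oracle, so the projections can be computed by the ellipsoid method \cite{GLS}. The sets $I_\tau^\ell$ are found greedily, and their intersection is independent in every matroid. It remains to prove the guarantee.

\begin{claim}\label{clm:samples}
$(1-\eps)\,\opt\leq(3p+2)\cdot\frac1T\sum_\tau\E[\SF(R_\tau)]$.
\end{claim}
\begin{proof}
Let $O$ be an optimal solution. Adding to $\mathcal A(R_\tau)$ one shortest augmenting path for each pair of $O$ shows that
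\[
\opt\leq2\,\SF(R_\tau)+\sum_{o\in O}g^\tau(o).
\]
Average over $\tau$, and apply Fact~\ref{fact:regret} with $z$ the indicator vector of $O$. Since $2nD/\sqrt T=\eps D\leq\eps\,\opt$, for every outcome of the sampling we get
\[
(1-\eps)\,\opt\leq\frac1T\sum_\tau\bigl(2\,\SF(R_\tau)+\langle g^\tau,y^\tau\rangle\bigr).
\]
Now condition on $y^\tau=y$, and write $R=R_\tau$. We have $g_R(j)\leq g_{R\setminus\{j\}}(j)$, because the left side is zero if $j\in R$ and the two sides are equal otherwise. Also, $R\setminus\{j\}$ is independent of the event $j\in R$, which has probability $y_j/p$. So, by Fact~\ref{fact:strict},
\[
\E\langle g^\tau,y\rangle\leq\sum_jy_j\,\E[g_{R\setminus\{j\}}(j)]=p\cdot\E\Bigl[\sum_{j\in R}g_{R\setminus\{j\}}(j)\Bigr]\leq3p\cdot\E[\SF(R)].\qedhere
\]
\end{proof}

\begin{claim}\label{clm:weight}
$\E[W_\tau]\geq\frac14\,\E[\SF(R_\tau)]$ for every $\tau$.
\end{claim}
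\begin{proof}
Condition on $y^\tau$ again, and write $R=R_\tau$ and $w(U)=\sum_{j\in U}\xi(R,j)$ for $U\subseteq R$. Fix $\ell$, and let $\pi$ be the map of Fact~\ref{fact:crs} for $\M_\ell$ with $b=1/p$.

Conditioned on $j\in R$, both $\xi(R,j)$ and $\phi_j(R)$ are non-increasing functions of the remaining independent choices. By Harris's inequality,
\[
\E[\xi(R,j)\,\phi_j(R)\mid j\in R]\geq\Bigl(1-\frac1{2p}\Bigr)\E[\xi(R,j)\mid j\in R].
\]
Multiplying by $\Pr[j\in R]$ and summing over $j$, we get $\E[w(I_\tau^\ell)]\geq\E[w(\pi(R))]\geq(1-\frac1{2p})\,\E[w(R)]$. Hence
\[
\E[W_\tau]\geq\E[w(R)]-\sum_{\ell\leq p}\E[w(R\setminus I_\tau^\ell)]\geq\tfrac12\,\E[w(R)]\geq\tfrac14\,\E[\SF(R)],
\]
where the last step uses Fact~\ref{fact:cross}.
\end{proof}

By Fact~\ref{fact:cross}, $\SF(I_\tau)\geq\sum_{j\in I_\tau}\xi(I_\tau,j)\geq W_\tau$. Combining this with Claims~\ref{clm:samples} and~\ref{clm:weight},
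\[
\E[\SF(I)]\geq\E\bigl[\max_\tau W_\tau\bigr]\geq\frac1T\sum_\tau\E[W_\tau]\geq\frac{1-\eps}{12p+8}\cdot\opt=\frac{\opt}{12p+9}.\qedhere
\]
\end{proof}

\end{document}
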